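\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Branching Brownian motion among mild obstacles]{A short proof of the
quenched law of large numbers for branching Brownian motion among mild obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider branching Brownian motion whose reproduction is switched off in
a Poissonian family of balls. Engl\"ander found the quenched global growth
rate of this process, together with its logarithmic correction, as a limit
in probability for $d\le 2$, and \"Oz later obtained the almost sure limit
in all dimensions. We give a short, self-contained proof of the latter
statement. Chebyshev's inequality, used repeatedly with a trivial variance
bound, gives the lower estimate with positive probability. Translation
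invariance then raises this probability to one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Model.}
Fix $d\ge1$ and $\nu,a,\beta>0$. Under $\mathbf P$, let $\omega$ be a
Poisson point process of intensity $\nu$ in $\mathbb R^d$, and put
$$K:=\bigcup_{z\in\omega}\bar B(z,a),\qquad V:=\beta 1_{K^c}.$$
Here $B(z,r)$ is the open ball with center $z$ and radius $r$. The balls
that make up $K$ are the {\it mild obstacles}. Given $\omega$, let $Z$ be the
dyadic branching Brownian motion (BBM) in which a particle at $x$ splits at
rate $V(x)$. We write $P^\omega_x$ for its law when it starts from one
particle at $x$, and $P^\omega:=P^\omega_0$. The number of particles in the
set $A$ at time $t$ is $Z_t(A)$, and $|Z_t|:=Z_t(\mathbb R^d)$. The symbol
$\mathbb P_x$ stands for the law of a single Brownian motion $W$ started at $x$.

\subsection{Motivation.}
Without obstacles, $|Z_t|$ is of order $e^{\beta t}$. With them, the
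expectation $e^{-\beta t}E^\omega|Z_t|$ is the survival probability of one
Brownian particle among soft obstacles, whose quenched decay was determined
by Sznitman \cite{SZ}. The hard part of the problem is to show that the
population does not fall far below its expectation.

This was first done by Engl\"ander \cite[Theorem 4]{E05}, in probability and
for $d\le2$. His argument has three stages. First, exponentially many
particles are produced; this is shown with a semilinear elliptic equation
and the recurrence of Brownian motion. Next, one of them reaches a large
{\it clearing}, that is, a ball disjoint from $K$. Finally, a law of large
numbers is proved inside the clearing, by a covariance estimate that needs
the law of the coalescence time in a Yule tree. The journal version
\cite{E08} covers all $d$, but assumes a positive branching rate in $K$.

\"Oz \cite{Oz24} proved almost sure convergence for all $d$, allowing rate
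zero in $K$. He also passes through initial exponential growth, the hitting
of a clearing and growth inside it. For the last stage he establishes a
large deviation theorem for BBM in an expanding ball. These are the only
proofs known to us. For related lattice models, a law of large numbers on the
exponential scale is due to Comets and Popov \cite{CP}.

The aim of this note is a proof in which none of the three stages has to be
carried out. The clearings enter only through a first moment.

\subsection{Quenched asymptotics of global growth}
Let $\omega_d$ be the volume of $B(0,1)$, and let $\lambda_d$ be the lowest
Dirichlet eigenvalue of $-\frac12\Delta$ in $B(0,1)$. Set
$$r_t:=\frac{\log|Z_t|}{t},\qquad
c=c(d,\nu):=\lambda_d\Big(\frac{\nu\omega_d}{d}\Big)^{2/d}.$$

\begin{theorem}[Quenched global growth]\label{main}
Let $d\ge1$. For $\mathbf P$-almost every $\omega$,
$$\lim_{t\to\infty}(\log t)^{2/d}(r_t-\beta)=-c(d,\nu)\qquad
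P^\omega\text{-almost surely},$$
and hence also in $P^\omega$-probability.
\end{theorem}

This contains the main theorem of \cite{E05}. The statement is that of
\cite{Oz24}; only the proof is new.

\begin{remark}[Idea of the proof]\rm
Suppose that at time $t$ we have about $e^{\beta t}$ particles, and let them
evolve for a further time $s=o(t)$. Their families are independent, and the
size of each has variance at most $2e^{2\beta s}$. This bound ignores the
obstacles altogether, but it is negligible next to the number of families.
So the population follows its conditional mean over this block of time, and
the step can be repeated. Since $s$ may be as large as $t^{1-\epsilon}$, the
mean over one block already shows the logarithmic correction, with nearly the
right constant.

The induction needs a large initial population, which is available with
positive probability. That is enough, because the probability of failure is a
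stationary subharmonic function of the starting point, and this will force it
to vanish. $\hfill\Diamond$
\end{remark}

\begin{remark}[Sources]\rm
Lemma \ref{lower} is the classical strategy of travelling to a clearing and
staying there \cite[Section 4.5]{SZ}. Iterating Chebyshev's inequality is a
familiar device for supercritical branching processes. Step 2 of our lower
estimate adapts the zero--one law for inherited properties of Galton--Watson
trees \cite[Section 5.1]{LP}. It is also related to the Liouville argument
in \cite{E05}, with stationarity taking the place of recurrence. The upper
estimate follows from the first moment, as in the earlier papers. Our
contribution is the observation that the block induction and the zero--one
law together give the whole lower estimate. $\hfill\Diamond$
\end{remark}

\begin{remark}[Variants]\rm
The proof also applies when particles in $K$ branch at a rate
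$\beta_1\in[0,\beta)$, as in \cite{E08,Oz24}. One only replaces $\beta1_K$ by
$(\beta-\beta_1)1_K$ in the appendix. Also, by Fubini's theorem, the limit in
Theorem \ref{main} holds almost surely under the annealed law. Hence the
annealed limit in probability with normalization $t^{2/(d+2)}$, announced in
\cite[Section 6]{E05}, cannot hold. $\hfill\Diamond$
\end{remark}

\subsection{Outline}
Section 2 poses two questions about the method. Section 3 collects standard
facts and two first moment bounds, and Section 4 proves the theorem. One of the
two bounds is Sznitman's. Earlier proofs quote it; to keep the note
self-contained, we derive it in the appendix.

\section{Further problems}
\begin{problem}[Rates]\rm
The approach of \cite{Oz24} also bounds the probability of an atypically
small population, whereas our zero--one law gives no rate. Is there an
equally short quantitative substitute for it?
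\end{problem}

\begin{problem}[Killing]\rm
We use the fact that particles never die. Can the argument be adapted to
obstacles that kill, for which a law of large numbers conditional on survival
is proved in \cite{Oz23}?
\end{problem}

\section{Preparations}
We view a split as a birth: the parent lives on and has one child. The
process $Z$ can then be built from the BBM with constant rate $\beta$, by
erasing each child born in $K$ together with its descendants. This
construction is jointly measurable in $\omega$ and the starting point, and
it commutes with translations. It shows that $|Z_t|$ is nondecreasing and is
dominated by a geometric variable with mean $e^{\beta t}$. Therefore
\begin{equation}\label{second}
E^\omega_x|Z_t|^2\le 2e^{2\beta t}.
\end{equation}

The path of the initial particle is a Brownian motion, which we also call
$W$. Given $W$, its children are born at the times of a Poisson process with
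intensity $V(W_s)\,\mathrm ds$. After discarding a null set of environments,
we may assume that $K^c$ is open and nonempty. Then every Brownian bridge
has a positive chance of spending positive time in $K^c$, and so
\begin{equation}\label{births}
P^\omega_x\big(|Z_1|\ge j\mid W_1=y\big)>0\qquad
\text{for all }x,y\in\mathbb R^d,\ j\ge1.
\end{equation}

We need two more standard facts. One is the many-to-one formula (see e.g.\
\cite{HR}): for Borel sets $A$,
\begin{equation}\label{first}
E^\omega_xZ_t(A)=\mathbb E_x\Big[\exp\Big(\int_0^tV(W_u)\,\mathrm du\Big);\
W_t\in A\Big].
\end{equation}
The other concerns the exit time $\sigma$ from $B(0,\rho)$:
\begin{equation}\label{stay}
\mathbb P_0(\sigma>s)\ge e^{-\lambda_ds/\rho^2}.
\end{equation}
Indeed, the principal Dirichlet eigenfunction $\phi>0$ of this ball is
largest at the center, and
$\mathbb E_0[\phi(W_s);\,\sigma>s]=e^{-\lambda_ds/\rho^2}\phi(0)$.

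\begin{lemma}[Expectation from below]\label{lower}
Let $b>c$. For $\mathbf P$-a.e.\ $\omega$, for all large integers $\ell$,
all $x\in B(0,\ell)$ and all $s\ge\ell$,
$$E^\omega_xZ_s(B(0,\ell))\ge
\exp\Big[\beta s-\frac{bs}{(\log\ell)^{2/d}}-(\beta+3)\ell\Big].$$
\end{lemma}
\noindent{\bf Proof.} Define $\rho$ by
$\lambda_d/\rho^2=b(\log\ell)^{-2/d}$. Then
$\nu\omega_d\rho^d=\theta\log\ell$, where $\theta:=d(c/b)^{d/2}<d$. Inside
$B(0,\ell)$ we can place $\ell^{d-o(1)}$ disjoint balls of radius
$\rho+a+1$. Independently of the others, each contains no point of $\omega$
with probability $\ell^{-\theta+o(1)}$. The probability that all of them are
occupied is thus at most $\exp(-\ell^{d-\theta+o(1)})$. By Borel--Cantelli,
almost surely, for every large $\ell$ there is a clearing
$B(y,\rho+1)\subset B(0,\ell)\setminus K$.

Start $W$ at $x$. For large $\ell$, it lies in $B(y,1)$ at time $\ell$ with
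probability at least $\omega_d(2\pi\ell)^{-d/2}e^{-2\ell}\ge e^{-3\ell}$. By
(\ref{stay}), it then stays in $B(W_\ell,\rho)$ until time $s$ with
probability at least $e^{-\lambda_ds/\rho^2}$. On these two events,
$W_s\in B(0,\ell)$ and $\int_0^sV(W_u)\,\mathrm du\ge\beta(s-\ell)$. Now apply
(\ref{first}). $\hfill\blacksquare$

\begin{lemma}[Expectation from above; Sznitman]\label{upper}
Let $b<c$. For $\mathbf P$-a.e.\ $\omega$ and all large $t$,
\begin{equation}\label{Sz}
E^\omega|Z_t|\le\exp\Big[\beta t-\frac{bt}{(\log t)^{2/d}}\Big].
\end{equation}
\end{lemma}
In view of (\ref{first}), this is the single particle upper bound of
\cite[Theorem 4.5.1 and Remark 4.2.2]{SZ}. A direct proof is given in the
appendix. The lower estimate below does not use it.

\section{Proof of Theorem \ref{main}.}

\noindent\underline{Upper estimate:} Let $b<c$. By (\ref{Sz}), Markov's
inequality and Borel--Cantelli, for a.e.\ $\omega$, $P^\omega$-a.s.,
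$$|Z_n|\le n^2\exp\big[\beta n-bn(\log n)^{-2/d}\big]
\qquad\text{for all large integers }n.$$
Since $|Z_t|\le|Z_{\lceil t\rceil}|$, this gives
$\limsup_{t\to\infty}(\log t)^{2/d}(r_t-\beta)\le-b$. Let $b\uparrow c$
along a sequence.

\medskip
\noindent\underline{Lower estimate:} Fix $b>c$, and put
$$f(t):=\beta t-\frac{bt}{(\log t)^{2/d}},\qquad
G:=\Big\{\liminf_{t\to\infty}(\log t)^{2/d}(r_t-\beta)\ge-b\Big\}.$$
It suffices to show that $P^\omega(G)=1$ for a.e.\ $\omega$, since we can then
let $b\downarrow c$ along a sequence.

\medskip
\noindent{\it Step 1. For a.e.\ $\omega$, we have $P^\omega_x(G)>0$ for every
$x\in\mathbb R^d$.}

Choose $b'>c$ and an integer $k\ge3$ with $b'\big(\frac k{k-2}\big)^{2/d}<b$.
Fix an $\omega$ for which Lemma \ref{lower} holds with $b'$. For $n\ge2$ let
$$t_n:=n^k,\qquad s_n:=t_{n+1}-t_n,\qquad \ell_n:=n^{k-2},\qquad
B_n:=B(0,\ell_n).$$
We want the population to grow by the factor
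$\mu_n:=e^{f(t_{n+1})-f(t_n)}$ during $[t_n,t_{n+1}]$. By the mean value
theorem,
$$\log\mu_n=\beta s_n-(b+o(1))\,s_n(\log t_n)^{-2/d}.$$
Since $s_n\sim kn^{k-1}$, we have $\ell_n=o(s_n(\log t_n)^{-2/d})$. Moreover
$\log\ell_n=\frac{k-2}{k}\log t_n$. Lemma \ref{lower} and the choice of $k$
therefore give an $n_0$ such that
\begin{equation}\label{block}
E^\omega_zZ_{s_n}(B_n)\ge2\mu_n\ge2\qquad
\text{for all }n\ge n_0,\ z\in B_n.
\end{equation}

Let $N_n:=Z_{t_n}(B_n)$ and $A_n:=\{N_n\ge e^{f(t_n)}\}$. Take $n\ge n_0$,
condition on the history $\mathcal F_{t_n}$ up to time $t_n$, and suppose that
$A_n$ holds. The $N_n$ particles in $B_n$ start independent BBMs. Let $S$ be
the total number of their particles in $B_n$ at time $t_{n+1}$. By (\ref{block}) and
(\ref{second}), $S$ has conditional mean at least $2\mu_nN_n$ and conditional
variance at most $2e^{2\beta s_n}N_n$. If $A_{n+1}$ fails, then
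$$S\le N_{n+1}<e^{f(t_{n+1})}\le\mu_nN_n,$$
so $S$ is below its conditional mean by more than $\mu_nN_n\ge N_n$. By
Chebyshev's inequality, on $A_n$,
$$P^\omega_x(A_{n+1}^c\mid\mathcal F_{t_n})\le\frac{2e^{2\beta s_n}}{N_n}
\le 2e^{2\beta s_n-f(t_n)}=:\delta_n.$$
As $s_n=o(t_n)$ and $f(t_n)\sim\beta t_n$, the $\delta_n$ are summable. Take
$m\ge n_0$ with $\delta_n<1$ for all $n\ge m$. Then
$$P^\omega_x\Big(\bigcap_{n\ge m}A_n\Big)\ge
P^\omega_x(A_m)\prod_{n\ge m}(1-\delta_n)>0.$$
Here $P^\omega_x(A_m)>0$, because by (\ref{births}) there are at least
$e^{f(t_m)}$ particles at time $1$ with positive probability, and each of them
independently has a positive chance of being in $B_m$ at time $t_m$.

On $\bigcap_{n\ge m}A_n$, for large $n$ and $t\in[t_n,t_{n+1}]$,
$$\log|Z_t|\ge f(t_n)\ge f(t)-\beta s_n=f(t)-O(t^{1-1/k}).$$
Hence $G$ occurs on this event, and Step 1 is proved.

\medskip
\noindent{\it Step 2. For a.e.\ $\omega$, we have $P^\omega(G)=1$.}

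Let $h(x)=h(x,\omega):=P^\omega_x(G^c)$. Denote the positions of the
particles at time $1$ by $X_1,\dots,X_{|Z_1|}$, where $X_1=W_1$ is that of the
initial particle. Shifting time by one unit does not change the lower limit
that defines $G$. So if the BBM started by any one of these particles
satisfies $G$, then $Z$ does too. By the branching property,
\begin{equation}\label{sub}
h(0)\le E^\omega\prod_{i=1}^{|Z_1|}h(X_i)\le E^\omega h(X_1)
=\mathbb E_0h(W_1).
\end{equation}
The event $G$ depends only on the total mass, so $h(x,\omega)=h(0,\omega-x)$,
and $\mathbf Eh(x)$ does not depend on $x$. The two ends of (\ref{sub}) thus
have the same $\mathbf P$-expectation. It follows that, for a.e.\ $\omega$,
both inequalities in (\ref{sub}) are equalities.

By Step 1, $h<1$ everywhere. The second equality therefore forces $h(W_1)=0$
almost surely on $\{|Z_1|\ge2\}$. By (\ref{births}), this event has positive
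conditional probability given $W_1$, so $h(W_1)=0$ almost surely. Now
(\ref{sub}) gives $h(0)=0$. $\hfill\blacksquare$

\section{Appendix: Proof of the bound (\ref{Sz})}
We combine coarse graining with the Faber--Krahn inequality, in the tradition
of \cite{DV,SZ}, and use the IMS localization formula \cite{Si}. For another
derivation of Sznitman's bound, see \cite{F}. The Faber--Krahn inequality
\cite[Theorem 3.2.1]{H} states that, for bounded open $O$ and $u\in H^1_0(O)$,
\begin{equation}\label{FK}
\tfrac12\|\nabla u\|^2\ge\lambda_d\,(\omega_d/|O|)^{2/d}\,\|u\|^2,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm and $|O|$ is the volume of $O$.

Put $L:=(\log t)^{1/d}$, $D:=(-t,t)^d$, and
$$\mathcal E(g):=\int\Big(\tfrac12|\nabla g|^2+\beta1_Kg^2\Big),\qquad
\Lambda_t:=\inf\{\mathcal E(g):g\in C_c^\infty(D),\ \|g\|=1\}.$$
Brownian motion leaves $D$ by time $t$ with probability at most
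$2de^{-t/2}$. For the remaining paths, use the Markov property at time $1$,
the fact that the density of $W_1$ is at most $1$, and the $L^2$ bound
$e^{-(t-1)\Lambda_t}$ for the Feynman--Kac semigroup killed outside $D$.
By (\ref{first}), this gives
$$e^{-\beta t}E^\omega|Z_t|
=\mathbb E_0\exp\Big(-\int_0^t\beta1_K(W_u)\,\mathrm du\Big)
\le2de^{-t/2}+(2t)^de^{-(t-1)\Lambda_t}.$$
So it is enough to prove that $\liminf_{t\to\infty}L^2\Lambda_t\ge c$ almost
surely. As $\Lambda_t$ is nonincreasing, we may let $t$ run through the powers
of $2$. Fix $\epsilon\in(0,1)$ and $M>0$. A {\it window} is a translate of
$(0,ML)^d$ that meets $D$.

\medskip
\noindent\underline{Empty cells:} Tile $\mathbb R^d$ by cubic cells of a fixed
side $\eta$, where $(M/\eta)^d\le\epsilon$. Let $U$ be the union of the cells
that contain no point of $\omega$, and let $v:=(d+2\epsilon)L^d/\nu$. Each
window is covered by one of $O(t^d)$ blocks of at most $(ML/\eta+2)^d$ cells.
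For large $t$, a block has at most $2^{(ML/\eta+2)^d}\le t^\epsilon$ subsets
of cells. A given union of cells of volume more than $v$ lies in $U$ with
probability at most $e^{-\nu v}=t^{-d-2\epsilon}$. The union bound
$O(t^{-\epsilon})$ is summable over the powers of $2$. Hence, almost surely,
for all large such $t$,
\begin{equation}\label{vol}
|Q\cap U|\le v\qquad\text{for every window }Q.
\end{equation}

\noindent\underline{Occupied cells:} If a cell $J$ contains a point of
$\omega$, then $|J\cap K|\ge\kappa$ for some $\kappa=\kappa(a,\eta,d)>0$. For
smooth $\psi$ with average $\bar\psi$ over $J$, we have
$$\int_J\psi^2=\eta^d\bar\psi^2+\int_J(\psi-\bar\psi)^2,\qquad
\kappa\bar\psi^2\le2\int_{J\cap K}\psi^2+2\int_J(\psi-\bar\psi)^2.$$
Apply the Poincar\'e inequality in $J$ and sum over the occupied cells. With
$C_1=C_1(a,\eta,d,\beta)$, we get
\begin{equation}\label{poinc}
\int_{U^c}\psi^2\le C_1\mathcal E(\psi).
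\end{equation}

\noindent\underline{One window:} Let $Q$ be a window, and let
$\psi\in C_c^\infty(Q)$ satisfy $\|\psi\|=1$ and $\mathcal E(\psi)\le c/L^2$.
Put $\tau:=\epsilon|Q|^{-1/2}$, $O:=\{|\psi|>\tau\}$ and
$u:=(|\psi|-\tau)_+\in H_0^1(O)$. Then $\|u\|\ge1-\epsilon$. By (\ref{vol})
and (\ref{poinc}),
$$|O|\le v+\tau^{-2}C_1c/L^2=v+O(L^{d-2})=(1+o(1))\,v,$$
uniformly in $Q$ and $\psi$. Since $|\nabla u|\le|\nabla\psi|$ a.e.,
(\ref{FK}) yields
\begin{equation}\label{window}
\mathcal E(\psi)\ge\frac{c_\epsilon-o(1)}{L^2}\,\|\psi\|^2,\qquad
c_\epsilon:=(1-\epsilon)^2\Big(\frac d{d+2\epsilon}\Big)^{2/d}c.
\end{equation}
As $c_\epsilon<c$, this bound is trivial when $\mathcal E(\psi)>c/L^2$. By
homogeneity it holds for all $\psi\in C_c^\infty(Q)$.

\medskip
\noindent\underline{Averaging over windows:} Fix
$\chi\in C_c^\infty((0,1)^d)$ with $\|\chi\|=1$, and set
$\chi_z(x):=(ML)^{-d/2}\chi((x-z)/(ML))$. For every $x$ we have
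$\int\chi_z(x)^2\,\mathrm dz=1$ and
$\int\chi_z(x)\nabla\chi_z(x)\,\mathrm dz=0$. So for $g\in C_c^\infty(D)$ with
$\|g\|=1$,
$$\int\|\chi_zg\|^2\,\mathrm dz=1,\qquad
\int\mathcal E(\chi_zg)\,\mathrm dz
=\mathcal E(g)+\frac{\|\nabla\chi\|^2}{2M^2L^2}.$$
Each nonzero $\chi_zg$ is supported in a window. Integrating (\ref{window})
over $z$, we find that almost surely
$$\liminf_{t\to\infty}L^2\Lambda_t\ge
c_\epsilon-\frac{\|\nabla\chi\|^2}{2M^2}.$$
Finally, let $\epsilon\downarrow0$ and $M\uparrow\infty$ along sequences.
$\hfill\blacksquare$

\end{document}
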